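# Isometric embeddings of Lorentz spaces and polyhedral norms in the full scale of $L_p$ spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dilworth and Koldobsky determined when the real Lorentz space $\ell^n_{a,q}$ embeds isometrically in $L_q$, with the same exponent $q$. We solve the problem for an arbitrary target $L_p$, $p>0$, over both the real and the complex field. For normed Lorentz spaces we also solve it for $p=0$ and for all negative $p$. We determine which Lorentz spaces carry a nonconstant positive definite function of the norm. The same method shows that an $n$-dimensional polyhedral space, $n\ge3$, which embeds in $L_p$ for a single $p>3-n$ already embeds in $L_1$. In particular, a symmetric convex polytope of dimension at least five is an intersection body if and only if its polar is a zonotope.

## 1. Introduction

A *gauge* on a real vector space $V$ of finite dimension $D$ is a continuous function $N$, positive away from $0$, with $N(\lambda x)=|\lambda|N(x)$. Following [6, 9], we say that $(V,N)$ *embeds in $L_p$* in the following cases.

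* For $p>0$: there is a real-linear map $T:V\to L_p$ with $\|Tx\|_p=N(x)$.
* For $p=0$: $\log N(x)=C+\int\log|\langle x,\theta\rangle|\,d\mu(\theta)$ for a probability measure $\mu$ on the sphere.
* For $-D<p<0$: $N^p$ is a positive definite distribution.

Embedding in $L_{-k}$ means that the unit ball is a $k$-intersection body. The case $k=1$ gives the intersection bodies [9].

Following Eaton [4], we call $N$ a *standard* if $f(N)$ is positive definite for some nonconstant continuous $f:[0,\infty)\to\mathbb R$.

Let $0<q<\infty$, $a_1>0$ and $a_2,\dots,a_n\ge0$. For $\mathbb K=\mathbb R$ or $\mathbb C$, the Lorentz space $\ell^n_{a,q}(\mathbb K)$ is $\mathbb K^n$ with the gauge
$$N(x)=\Big(\sum_{k=1}^n a_k(x_k^*)^q\Big)^{1/q},$$
where $x^*$ is the nonincreasing rearrangement of $(|x_j|)$. We do not assume that the weights are monotone. If they are nonincreasing and $q\ge1$, then $N$ is a norm. Constant weights give the classical spaces $\ell_q^n$ (see [9, 11]), and we exclude them.

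### Previous results

Dilworth and Koldobsky [3] treated real scalars, nonincreasing weights and $p=q$. For nonconstant weights they proved that $\ell^n_{a,q}$ embeds in $L_q$ exactly when $q\le1$ and the weights form an arithmetic progression. Their proof uses the linearity of $N^q$ in the weights, which $N^p$ does not share. The class of subspaces of $L_p$ grows as $p$ decreases from $2$, so their nonembedding statement does not decide the cases $p<q$. For the isomorphic problem, see Schütt [14].

For small $p$, the relevant results are these.

* Misiewicz [13] proved that the norm of $\ell_\infty^3$ is not a standard. Koldobsky [7] solved Schoenberg's problem for $\ell_q^n$, $2<q<\infty$.
* The general obstructions of Zastavnyi [16] and Koldobsky's second derivative test [8, 9] detect flatness of the unit sphere. They overlap with our results in some cases where $q>2$ or some weights vanish. They do not apply, for example, to positive nonincreasing weights with $1<q\le2$.
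* Koldobsky [10] proved that every standard embeds in $L_0$. This gives no restriction on three-dimensional normed spaces.
* A polyhedral normed space embeds in $L_1$ exactly when its dual ball is a zonotope [1], and its unit ball is then an intersection body [9]. Cylinders of dimension at least five are not intersection bodies [5]. No polytope of dimension at least four belongs to the smaller class of intersection bodies *of star bodies* [17].

We use three published facts.

**(K1)** If $(V,N)$ embeds in $L_p$ with $0<p\le2$, then $e^{-N^p}$ is positive definite, so $N$ is a standard [2, 9].

**(K2)** If $0<p\le p_0\le2$, then $L_{p_0}$ embeds isometrically in $L_p$. If $(V,N)$ embeds in $L_{p_0}$ with $0\le p_0\le2$, then it embeds in $L_p$ for all $-D<p\le p_0$. See [2] and [6, Theorems 6.3 and 6.7].

**(K3)** Every real normed space of dimension $n\ge3$ embeds in $L_p$ for $-n<p\le3-n$ ([9, Corollary 4.9], [6, Corollary 4.3]). Every complex normed space of complex dimension $n\ge2$ embeds in $L_p$ for $-2n<p\le4-2n$ [11].

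### New results

**Theorem 1.** *Let $n\ge3$ and $0<q<\infty$, and suppose that the weights are not all equal. Consider the condition*
$$q\le1\quad\text{and}\quad a_1-a_2=a_2-a_3=\dots=a_{n-1}-a_n>0. \tag{AP}$$

*(a) For every $p>3-n$, the space $\ell^n_{a,q}(\mathbb R)$ embeds in $L_p$ if and only if (AP) holds and $p\le q$.*

*(b) Its gauge is a standard if and only if (AP) holds.*

The theorem of [3] corresponds to the case $p=q$ of (a). Over $\mathbb C$, even arithmetic progressions fail to embed.

**Theorem 2.** *Let $n\ge2$ and $0<q<\infty$, and suppose that the weights are not all equal. Then $\ell^n_{a,q}(\mathbb C)$ does not embed in $L_p$ for any $p>4-2n$, and its gauge is not a standard.*

For $q=1$ the real Lorentz gauge is piecewise linear, and the rigidity in Theorem 1 extends to all such gauges. Call a gauge *polyhedral* if it is linear on each component of the complement of some finite union of linear hyperplanes. The norm defined by any origin-symmetric convex polytope is polyhedral.

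**Theorem 3.** *For a polyhedral gauge $N$ on $\mathbb R^n$, $n\ge3$, the following are equivalent.*

1. *$(\mathbb R^n,N)$ embeds in $L_p$ for some $p>3-n$.*
2. *$N$ is a standard.*
3. *$N=|\ell_1|+\dots+|\ell_M|$ for some linear forms $\ell_j$.*

*In particular, for $1\le k\le n-4$, an origin-symmetric convex polytope in $\mathbb R^n$ is a $k$-intersection body if and only if its polar is a zonotope.*

For general convex bodies these classes of $k$-intersection bodies are pairwise distinct [15]. Theorems 1–3 also confirm, for the gauges they cover, Misiewicz's conjecture [12] that every standard embeds in some $L_p$ with $0<p\le 2$. Section 7 treats Lorentz sequence and function spaces.

**Sharpness and scope.** By (K3), the thresholds $3-n$ and $4-2n$ cannot be lowered. This holds for every $q$, since the weights $(1,0,\dots,0)$ give $\ell_\infty^n$. For normed Lorentz spaces, Theorems 1 and 2 together with (K3) decide every admissible $p$. When $N$ is not a norm, they decide every $p$ above the threshold, which includes every $p>0$. We do not classify nonconvex gauges at or below the threshold.

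**Method.** We show that the jump of the normal derivative of a positive definite function across a hyperplane is again positive definite. This jump is severely restricted, because a bounded positive definite distribution is continuous. Integrating against test functions and examining the result near a hyperplane is in the spirit of [8, 16]. Here we use the creases of the norm instead of its flatness.

## 2. Three lemmas on positive definite distributions

Let $\mathcal P(V)$ be the set of complex-valued $\psi\in C_c^\infty(V)$ with $\widehat\psi\ge0$. By the Bochner–Schwartz theorem, a distribution $F$ is positive definite if and only if $\langle F,\psi\rangle\ge0$ for all $\psi\in\mathcal P(V)$. Equivalently, $F$ is the Fourier transform of a positive tempered measure.

The classes $\mathcal P$ are preserved by:

* tensor products and invertible linear substitutions;
* the operators $-\partial_v^2$;
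* multiplication by a smooth function that is the Fourier transform of a finite positive measure.

They contain nonnegative functions with $\psi(0)=1$. By polarization, the span of $\mathcal P(V)$ contains every convolution of two test functions. Hence **a distribution that vanishes on $\mathcal P(V)$ is zero**.

The first lemma puts all our hypotheses in a common form. It uses the familiar device of mixing with a stable random variable.

**Lemma 4.** *Let $1\le m\le D$ be an integer and let $0<r\le1$. Suppose that $N$ is a standard, or that $(V,N)$ embeds in $L_p$ for some $p\in(1-m,2]$. Then there is $\Phi\in C^1(0,\infty)$ such that $F=\Phi(N^r)$ is locally integrable and positive definite, $g=-\Phi'$ is strictly positive and nonincreasing, and*
$$\int_0^1 g(\rho^r)\rho^{r+m-2}\,d\rho<\infty. \tag{1}$$
*Consequently, for any norm $\|\cdot\|$ on $\mathbb R\times\mathbb R^{m-1}$, the function*
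$$b(t,y)=|t|^{r-1}g(\|(t,y)\|^r) \tag{2}$$
*is locally integrable.*

*Proof.* If $1-m<p<0$, take $\Phi(u)=u^{p/r}$. The integrand in (1) is then a multiple of $\rho^{p+m-2}$, which is integrable. If $p=0$, then $m\ge2$, and (K2) reduces this case to the previous one. If $0<p\le2$, then $N$ is a standard by (K1).

It remains to treat a standard $N$, with associated function $f$. Restricting $f(N)$ to a line and applying Bochner's theorem gives
$$f(t)=\int_{[0,\infty)}\cos(t\xi)\,d\nu(\xi),$$
where $\nu$ is a finite positive measure. Since $f$ is nonconstant, $\nu((0,\infty))>0$. Let $Z$ be a symmetric random variable with $\mathbb E\cos(tZ)=e^{-|t|^r}$, and put $\Phi(u)=\int e^{-u\xi^r}d\nu(\xi)$. Then
$$\Phi(N(x)^r)=\mathbb E f(N(Zx))$$
is continuous and positive definite. The function $g=-\Phi'$ is strictly positive and nonincreasing. The integral in (1) is at most $(\Phi(0)-\Phi(1))/r$.

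Finally, local integrability of (2) follows from (1) in polar coordinates, because $g$ is monotone and $|\theta_1|^{r-1}$ is integrable on $S^{m-1}$. ∎

In the next two lemmas, $W$ is a finite-dimensional real vector space of positive dimension.

**Lemma 5 (the jump is positive definite).** *Let $F$ be locally integrable and positive definite on $W\times\mathbb R$, and continuous away from the origin. Let $B\in L^1_{\rm loc}(W)$. Suppose that for almost every $z$,*
$$|F(z,s)-F(z,0)|\le B(z)|s|\qquad(s\in\mathbb R),$$
*and that the one-sided derivatives $\partial_s^\pm F(z,0)$ exist. Then*
$$J(z)=\partial_s^-F(z,0)-\partial_s^+F(z,0)$$
*is locally integrable and positive definite on $W$.*

*Proof.* The hypotheses imply that $F(\cdot,0)$ is locally integrable and that $|J|\le2B$. Fix $\psi\in\mathcal P(W)$ and put $K(s)=\int F(z,s)\psi(z)\,dz$. This function is continuous by dominated convergence. It is positive definite, as one sees by testing $F$ on $\psi\otimes\chi$ with $\chi\in\mathcal P(\mathbb R)$. Therefore, again by dominated convergence,
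$$0\le\lim_{s\downarrow0}\frac{2K(0)-K(s)-K(-s)}{s}=\int J\psi .\qquad∎$$

**Lemma 6 (traces).** *Let $J$ be a positive definite Borel function on $W\times\mathbb R$, in the sense of distributions. Let $B\in L^1_{\rm loc}(W)$. Suppose that for almost every $z$ we have $|J(z,s)|\le B(z)$ for all $s$, and that the one-sided limits $J(z,0\pm)$ exist. Then:*

*(a) $J(z,0+)=J(z,0-)$ for almost every $z$.*

*(b) If these limits vanish for almost every $z$, then $J=0$ almost everywhere.*

*Proof.* For $\psi\in\mathcal P(W)$, the function $K(s)=\int J(z,s)\psi(z)\,dz$ is bounded and is a positive definite distribution. Write $K=\widehat\mu$ with $\mu\ge0$. Testing on Gaussians of integral one gives $\int e^{-\varepsilon\xi^2}d\mu(\xi)\le\|K\|_\infty$ for all $\varepsilon>0$. So $\mu$ is finite, and $K$ agrees almost everywhere with a continuous function $K_0$ satisfying $|K_0|\le K_0(0)$.

By dominated convergence, $K$ has one-sided limits at $0$, and
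$$\int J(z,0+)\psi(z)\,dz=K_0(0)=\int J(z,0-)\psi(z)\,dz.$$
Since $\psi\in\mathcal P(W)$ is arbitrary, (a) follows.

In case (b) we have $K_0(0)=0$, so $K_0=0$. Thus $\langle J,\psi\otimes\chi\rangle=0$ for all $\psi\in\mathcal P(W)$ and all test functions $\chi$. It follows that $J$ vanishes on all tensor products of test functions, so $J=0$. ∎

## 3. The Lorentz gauge near a tie

In Sections 3–5, $N$ is the Lorentz gauge. We normalize $a_1=1$, so that $N(x)\ge\|x\|_\infty$, and put
$$r=\min(q,1),\qquad d_k=a_k-a_{k+1},\qquad \sigma_k=\tfrac12(a_k+a_{k+1}).$$

Call $x^0=(t,t,x_3,\dots,x_n)$ a *simple tie* if $t\in\mathbb R\setminus\{0\}$ and $|x_j|\ne|t|$ for all $j\ge3$. Its *rank* is
$$k=1+\#\{j\ge3:|x_j|>|t|\}.$$
Almost every choice of the parameters $(t,x_3,\dots,x_n)$ gives a simple tie. Each rank $1,\dots,n-1$ occurs on a nonempty open set of parameters.

If only the first two coordinates of a simple tie are slightly perturbed, they continue to occupy the places $k$ and $k+1$ in the rearrangement. Hence
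$$N^q=\text{const}+\sigma_k\big(|x_1|^q+|x_2|^q\big)+\frac{d_k}2\Big||x_1|^q-|x_2|^q\Big|. \tag{3}$$

If $d_k\neq0$, then (3) shows that $s\mapsto N(x^0+se_2)$ is not differentiable at $0$. For $p>1$ the norm of $L_p$ is Gâteaux differentiable away from $0$. So, as observed in [3],
$$\text{nonconstant weights exclude an embedding in }L_p\text{ with }p>1. \tag{4}$$

Now let $F=\Phi(N^r)$, where $\Phi\in C^1(0,\infty)$ and $g=-\Phi'$ is strictly positive and nonincreasing. Write $|x_j|=|t|+h_j$ for $j=1,2$. From (3) and the chain rule,
$$F(x)=F(x^0)-A(x^0)\Big(\sigma_k(h_1+h_2)+\frac{d_k}2|h_1-h_2|\Big)+o(|h_1|+|h_2|), \tag{5}$$
where
$$A(x^0)=r\,g\big(N(x^0)^r\big)\,|t|^{r-1}\Big(\frac{|t|}{N(x^0)}\Big)^{q-r}. \tag{6}$$
Formula (6) defines a continuous, strictly positive function on the set of all points $(t,t,x_3,\dots,x_n)$ with $t\ne0$. Its last factor is at most $1$. Define
$$J(t,x_3,\dots,x_n)=d_kA(x^0) \tag{7}$$
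at simple ties of rank $k$, and $J=0$ for the remaining parameters. Then $J$ is even. Moreover, **$J=0$ almost everywhere only if the weights are constant**.

We also need a global estimate. If $t\in\mathbb R\setminus\{0\}$, $|x_1|\ge|t|$ and $\zeta\in\mathbb K$, then
$$
\begin{aligned}
&|F(x_1,t+\zeta,x_3,\dots,x_n)-F(x_1,t,x_3,\dots,x_n)|\\
&\qquad\le C|\zeta|\,|t|^{r-1}g\big(\|(t,x_3,\dots,x_n)\|_\infty^r\big).
\end{aligned}\tag{8}
$$

To prove this, recall that rearrangement is 1-Lipschitz in the supremum norm. If $q>1$, then $N^r=N$ is Lipschitz by Minkowski's inequality. If $q\le1$, the two values of $N^r=N^q$ differ by at most
$$\Big(\sum_k a_k\Big)\big||t+\zeta|^q-|t|^q\big|\le\Big(\sum_k a_k\Big)|t|^{q-1}|\zeta|,$$
because $|\lambda^q-1|\le|\lambda-1|$ for $\lambda\ge0$. In either case, both values of $N$ are at least $\|(t,x_3,\dots,x_n)\|_\infty$. The mean value theorem and the monotonicity of $g$ give (8).

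## 4. Proof of Theorem 1

Suppose that $N$ is a standard, or that the space embeds in $L_p$ with $p>3-n$. In the second case $p\le1$ by (4). Apply Lemma 4 with $m=n-2$ and $r=\min(q,1)$.

**Step 1: $J$ is positive definite on $\mathbb R^{n-1}$.** Apply Lemma 5 to $F(t,t+s,x_3,\dots,x_n)$, with $z=(t,x_3,\dots,x_n)$. Put $y=(x_4,\dots,x_n)$, which is absent if $n=3$. Let $b(t,y)$ be the function (2) for the supremum norm on $\mathbb R^{n-2}$.

By (8) and the monotonicity of $g$, we may take $B(z)=Cb(t,y)$, which is locally integrable on $\mathbb R^{n-1}$. By (5) with $h_1=0$ and $h_2=s\operatorname{sgn}t$, the jump in Lemma 5 is the function (7).

**Step 2: $q\le1$.** Suppose that $q>1$, so that $r=1$. Put $u=(x_3,\dots,x_n)\in\mathbb R^{n-2}$. By (6),
$$|J(t,u)|\le Cg(\|u\|_\infty),$$
and the right side is locally integrable on $\mathbb R^{n-2}$ by Lemma 4. For $u\ne0$, the factor $(|t|/N)^{q-1}$ in (6) forces $J(t,u)\to0$ as $t\to0$. Lemma 6(b), with $t$ as the transverse variable, gives $J=0$. Hence the weights are constant, a contradiction.

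**Step 3: the weights form a decreasing arithmetic progression.** Substitute $x_3=t+s$. By (6),
$$|J(t,t+s,y)|\le Cb(t,y)\qquad(s\in\mathbb R).$$
The one-sided limits at $s=0$ exist whenever $t\ne0$ and $|x_j|\ne|t|$ for all $j\ge4$. For such a point with $t>0$, let $l=1+\#\{j\ge4:|x_j|>t\}$. The limits from the right and from the left are, respectively,
$$d_{l+1}A(t,t,t,y)\qquad\text{and}\qquad d_lA(t,t,t,y).$$
By Lemma 6(a) they agree almost everywhere. Since $A>0$ and each $l\in\{1,\dots,n-2\}$ occurs on a nonempty open set, $d_1=\dots=d_{n-1}=:d$.

Thus $J=dA$ almost everywhere. Testing on a nonzero nonnegative $\psi\in\mathcal P$ gives $d\ge0$. As the weights are nonconstant, $d>0$. This proves (AP).

**Step 4: an embedding in $L_p$ requires $p\le q$.** By (AP), $a_2=a_3+d>0$. Suppose that $q<p\le1$. The $p$-triangle inequality in $L_p$ gives, for $0<\tau<1$,
$$1+a_2\tau^q\le(1+a_2\tau^q)^{p/q}=N(e_1+\tau e_2)^p\le1+\tau^p .$$
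This fails for small $\tau$.

**Sufficiency.** This part is the argument of [3], combined with (K1) and (K2). Under (AP),
$$N(x)^q=a_n\sum_i|x_i|^q+d\sum_{i<j}\max(|x_i|,|x_j|)^q .$$
The real space $\ell_\infty^2$ is isometric to $\ell_1^2$, so it embeds in $L_q$ by (K2). Hence $\ell^n_{a,q}(\mathbb R)$ embeds in a finite $\ell_q$-sum of copies of $L_q$, which is isometric to $L_q$. By (K2) it embeds in $L_p$ for all $-n<p\le q$. By (K1) its gauge is a standard. ∎

**Remark.** The real two-dimensional case with $a_1>a_2\ge0$ and $p>0$ is elementary. If $q\ge1$ or $a_2=0$, the space is a nonsmooth normed plane. Every normed plane embeds in $L_1$ [9], so it embeds in $L_p$ exactly when $p\le1$. If $q<1$ and $a_2>0$, then (4), Step 4 and the sufficiency argument show that it embeds exactly when $p\le q$.

## 5. Proof of Theorem 2

Over $\mathbb C$ the crease $\{|x_1|=|x_2|\}$ is curved. We detect its curvature by a parabolic rescaling.

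Suppose that $N$ is a standard, or that the space embeds in $L_p$ with $p>4-2n$. In the second case $p\le1$ by (4). Apply Lemma 4 with $m=2n-3$ and $r=\min(q,1)$. Write
$$y=(x_3,\dots,x_n),\qquad W=\{(t,y)\}=\mathbb R\times\mathbb C^{n-2}.$$
Then $\dim_{\mathbb R}W=m$. Let $b$ be the function (2) for the supremum norm on $W$. The function $J$ in (7) satisfies $|J|\le Cb$, so it is locally integrable on $W$.

**Step 1: rescaling.** For $\varepsilon>0$ and $u,s,v\in\mathbb R$, put
$$G_\varepsilon(t,y,u,s,v)=\frac{F\big(t+i\varepsilon u,\ t+\varepsilon^2(s+iv),\ y\big)-F(t+i\varepsilon u,\ t,\ y)}{\varepsilon^2}.$$
By (8),
$$|G_\varepsilon|\le C|s+iv|\,b(t,y). \tag{9}$$
The first term in the numerator is $F$ composed with a real-linear isomorphism $W\times\mathbb R^3\to\mathbb C^n$. It is therefore locally integrable and positive definite. The second term is then locally integrable by (9), and it does not depend on $s$. Hence $-\partial_s^2G_\varepsilon$ is positive definite.

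Fix a simple tie $(t,t,y)$ of rank $k$, and fix $u,s,v$. As $\varepsilon\to0$,
$$|t+i\varepsilon u|=|t|+\varepsilon^2\frac{u^2}{2|t|}+O(\varepsilon^4),\qquad
|t+\varepsilon^2(s+iv)|=|t|+\varepsilon^2s\operatorname{sgn}t+O(\varepsilon^4).$$
So by (5), $G_\varepsilon$ converges almost everywhere to
$$G=-A(t,t,y)\Big[\sigma_k\,s\operatorname{sgn}t+\frac{d_k}2\Big(\Big|s-\frac{u^2}{2t}\Big|-\frac{u^2}{2|t|}\Big)\Big].$$
By (9) the convergence also holds in $L^1_{\rm loc}$. Thus $-\partial_s^2G$ is positive definite. Explicitly,
$$\int J(t,y)\,\Psi\Big(t,y,u,\frac{u^2}{2t},v\Big)\,dt\,dy\,du\,dv\ge0\qquad\big(\Psi\in\mathcal P(W\times\mathbb R^3)\big). \tag{10}$$

**Step 2: integrating over the parabola.** Let $\psi\in\mathcal P(W)$ and $\lambda,\eta>0$. Choose a nonnegative $\chi\in\mathcal P(\mathbb R)$ with $\chi(0)=1$. Apply (10) to
$$\Psi=\psi(t,y)\cdot e^{-\lambda u^2}\chi(\eta u)\cdot e^{-2is}\chi(\eta s)\cdot\chi(v),$$
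and let $\eta\to0$ by dominated convergence. Recall that
$$\int_{\mathbb R}e^{-\zeta u^2}du=\sqrt\pi\,\zeta^{-1/2}\qquad(\operatorname{Re}\zeta>0), \tag{11}$$
with the principal branch. We obtain
$$\int_W J(t,y)\,(\lambda+i/t)^{-1/2}\,\psi(t,y)\,dt\,dy\ge0. \tag{12}$$

**Step 3: an odd positive definite function.** By (11), the smooth function $t\mapsto(\lambda+it)^{-1/2}$ is the Fourier transform of a finite positive measure. So we may replace $\psi$ in (12) by $(\lambda+it)^{-1/2}\psi$. This gives
$$\int_W J\,\omega_\lambda\,\psi\ge0,\qquad \omega_\lambda(t)=(\lambda+i/t)^{-1/2}(\lambda+it)^{-1/2}.$$
We have $|\omega_\lambda|\le1$, since $|\lambda+i/t|\,|\lambda+it|\ge1$. As $\lambda\downarrow0$,
$$\omega_\lambda(t)\to e^{-i\pi\operatorname{sgn}(t)/2}=-i\operatorname{sgn}t .$$
By dominated convergence,
$$-i\int_W\operatorname{sgn}(t)\,J\,\psi\ge0\qquad(\psi\in\mathcal P(W)).$$
Since $J$ is even, replacing $\psi$ by $\psi(-\,\cdot)$ changes the sign of the left side. Hence $\operatorname{sgn}(t)J$ vanishes on $\mathcal P(W)$, and $J=0$ almost everywhere. The weights are therefore constant, a contradiction. ∎

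## 6. Proof of Theorem 3

Statement 3 gives an embedding in $L_1$, so it implies statement 1 and, by (K1), statement 2. We now assume statement 1 or 2 and prove statement 3.

Let $\mathcal H$ be a finite set of linear hyperplanes such that $N$ is linear on each *chamber*, that is, on each component of $\mathbb R^n\setminus\bigcup\mathcal H$. For $H\in\mathcal H$, fix a linear form $\ell_H$ with kernel $H$. A *cell* of $H$ is a component of $H\setminus\bigcup_{H'\ne H}H'$.

Each cell separates two chambers, and the linear forms representing $N$ on these chambers agree on $H$. So the form on the side $\ell_H>0$ minus the form on the side $\ell_H<0$ equals $j_H\ell_H$ for some real number $j_H$. This defines a bounded function $j_H$ on $H$ that is constant on each cell. Set $j_H=0$ outside the cells.

**Claim.** *The function $j_H$ takes one and the same nonnegative value on all cells of $H$.*

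If the space embeds in $L_p$ with $p>1$, then differentiability of the norm gives $j_H=0$. Otherwise apply Lemma 4 with $m=n-2$ and $r=1$, and let $F=\Phi(N)$. Write $|\cdot|$ for the Euclidean norm. By (1), for each $c>0$ the function $g(c|z|)$ is locally integrable on every subspace of dimension at least $n-2$.

Choose $v$ with $\ell_H(v)=1$. The gauge $N$ is Lipschitz. For some $c>0$ we have $N(z+sv)\ge c|z|$ for all $z\in H$ and $s\in\mathbb R$. Hence
$$|F(z+sv)-F(z)|\le C|s|\,g(c|z|).$$
By Lemma 5, the function $J=g(N)\,j_H$ is positive definite on $H$.

Let $H'\in\mathcal H\setminus\{H\}$, put $L=H\cap H'$, and choose $e\in H\setminus L$. Then $\dim L=n-2$, and for some $c'>0$,
$$|J(z+se)|\le Cg(c'|z|)\qquad(z\in L\setminus\{0\},\ s\in\mathbb R).$$
Almost every $z\in L$ lies only on those members of $\mathcal H$ that contain $L$. For such $z$, the points $z+se$ lie in one cell for small $s>0$ and in one cell for small $s<0$. The one-sided limits of $J$ are $g(N(z))$ times the values of $j_H$ on these two cells.

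Since $g>0$, Lemma 6(a) shows that $j_H$ takes the same value on any two cells sharing an $(n-2)$-dimensional face. Any two cells are joined by a chain of such neighbours, obtained by following a generic segment in $H$. So $j_H$ has a single value, say $2c_H$. Testing $J$ on a nonzero nonnegative $\psi\in\mathcal P(H)$ gives $c_H\ge0$. This proves the claim.

The function
$$N-\sum_{H\in\mathcal H}c_H|\ell_H|$$
is linear on each chamber. By the claim, it is given by the same linear form on adjacent chambers. Hence it is linear on $\mathbb R^n$. It is also even, so it is zero. This proves statement 3.

Statement 3 says precisely that $N$ is the support function of the zonotope $\sum_j[-\ell_j,\ell_j]$, which is then the polar of the unit ball. The last assertion of the theorem follows by taking $p=-k$, and by (K2) for the converse. ∎

## 7. Sequence and function spaces

Let $I=(0,T)$ with $T=1$ or $T=\infty$. Let $w\ge0$ be measurable, and suppose that $\Omega(t)=\int_0^tw$ is finite and positive for all finite $t\in(0,T]$. Let $L_{w,q}(I)$ be the set of functions for which
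$$\|x\|=\Big(\int_I x^*(t)^qw(t)\,dt\Big)^{1/q}$$
is finite. We assume that this set is a linear space, as it is for nonincreasing weights and for power weights.

**Corollary 7.** *Let $0<p,q<\infty$, and suppose that $w$ is not almost everywhere constant.*

*(a) The real space $L_{w,q}(I)$ embeds isometrically in $L_p$ if and only if $I=(0,1)$, $p\le q\le1$, and $w$ agrees almost everywhere with a decreasing affine function.*

*(b) The complex space $L_{w,q}(I)$ does not embed isometrically in $L_p$.*

*(c) No infinite-dimensional Lorentz sequence space with nonconstant weights embeds isometrically in $L_p$.*

*Proof.* (a) Suppose that an embedding exists. Let $h=2^{-j}$ with $j\ge2$, and let $n\ge3$ satisfy $nh\le T$. The indicators of the intervals $((k-1)h,kh)$, $1\le k\le n$, span a copy of $\ell^n_{a,q}$ with
$$a_k=\Omega(kh)-\Omega((k-1)h).$$
By Theorem 1, these weights are either constant or form a decreasing arithmetic progression. So $\Omega$ agrees on $h\mathbb Z\cap[0,T]$ with a concave polynomial of degree at most two.

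The polynomials obtained for different $j$ agree at $0,\frac14,\frac12$, so they coincide. By continuity, $\Omega$ equals this polynomial. Thus $w$ is almost everywhere affine and, being nonconstant, strictly decreasing. Since $w\ge0$, we must have $T=1$. The weights $a_k$ are now nonconstant, so Theorem 1 gives $p\le q\le1$.

The converse follows from [3, Theorem 2], which embeds these spaces in $L_q$, and from (K2).

(b) An embedding of the complex space restricts to the real space. By (a), the weights $a_k$ above are nonconstant. This contradicts Theorem 2.

(c) Apply Theorem 1 to all sufficiently long initial segments of the basis. The weights would form an infinite strictly decreasing arithmetic progression of nonnegative numbers, which is impossible. ∎

In particular, for $0<s,q<\infty$ with $s\ne q$, the classical Lorentz space $L_{s,q}$, with weight $t^{q/s-1}$, embeds isometrically in no $L_p$ with $0<p<\infty$.

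## References

1. E. D. Bolker, *A class of convex bodies*, Trans. Amer. Math. Soc. 145 (1969), 323–345.
2. J. Bretagnolle, D. Dacunha-Castelle and J.-L. Krivine, *Lois stables et espaces $L^p$*, Ann. Inst. H. Poincaré Probab. Statist. 2 (1966), 231–259.
3. S. J. Dilworth and A. L. Koldobsky, *The Fourier transform of order statistics with applications to Lorentz spaces*, Israel J. Math. 92 (1995); arXiv:math/9311208.
4. M. Eaton, *On the projections of isotropic distributions*, Ann. Statist. 9 (1981), 391–400.
5. R. J. Gardner, *Intersection bodies and the Busemann–Petty problem*, Trans. Amer. Math. Soc. 342 (1994), 435–445.
6. N. J. Kalton, A. Koldobsky, V. Yaskin and M. Yaskina, *The geometry of $L_0$*, Canad. J. Math. 59 (2007), 1029–1049.
7. A. Koldobsky, *The Schoenberg problem on positive-definite functions*, St. Petersburg Math. J. 3 (1992), 563–570.
8. A. Koldobsky, *Second derivative test for intersection bodies*, Adv. Math. 136 (1998), 15–25.
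9. A. Koldobsky, *Fourier Analysis in Convex Geometry*, Amer. Math. Soc., 2005.
10. A. Koldobsky, *Positive definite functions and multidimensional versions of random variables*, arXiv:0903.1433.
11. A. Koldobsky, H. König and M. Zymonopoulou, *The complex Busemann–Petty problem on sections of convex bodies*, Adv. Math. 218 (2008); arXiv:0707.3851.
12. J. Misiewicz, *On norm dependent positive definite functions*, Bull. Acad. Sci. Georgian SSR 130 (1988), 253–256.
13. J. Misiewicz, *Positive definite functions on $\ell_\infty$*, Statist. Probab. Lett. 8 (1989), 255–260.
14. C. Schütt, *Lorentz spaces that are isomorphic to subspaces of $L^1$*, Trans. Amer. Math. Soc. 314 (1989), 583–595.
15. V. Yaskin, *On strict inclusions in hierarchies of convex bodies*, arXiv:0707.1471.
16. V. Zastavnyi, *Positive definite functions depending on the norm*, Russian J. Math. Phys. 1 (1993), 511–522.
17. G. Zhang, *Intersection bodies and polytopes*, Mathematika 46 (1999), 29–34.
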